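\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator{\Li}{Li_2}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A First Integral for the Saddle Point Equations of Twist Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hikami's theorem that the $H$-function of the colored Jones polynomial of a twist knot is its potential function and yields its A-polynomial. The saddle point equations have a first integral, which is the trace of a commutator in the knot group. They therefore reduce to the defining relation of that group. Positive and negative twists are treated together, and no formula for the A-polynomial is needed.
\end{abstract}

\maketitle

\section{Introduction}

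According to the \emph{Volume Conjecture}~\cite{Ka,MM}, the growth of the $N$-colored Jones polynomial $J_{\mathcal K}(N)$ at $q=e^{2\pi\mathrm i/N}$ detects the hyperbolic volume of a knot $\mathcal K$. When $q^N$ moves away from $1$, the growth is expected to detect the A-polynomial as well. This was first seen for the figure-eight knot~\cite{Gu,MY}.

The A-polynomial~\cite{CCGLS} is defined from representations $\rho$ of the knot group in $SL(2;\mathbb C)$. In a suitable basis the meridian and the longitude act by
\[
\rho(\mu)=\begin{pmatrix}m&*\\0&m^{-1}\end{pmatrix},\qquad
\rho(\lambda)=\begin{pmatrix}\ell&*\\0&\ell^{-1}\end{pmatrix}.
\]
Take the Zariski closure of the set of all such pairs $(\ell,m)$. Its one-dimensional components other than $\ell=1$ are cut out by a square-free polynomial $A_{\mathcal K}(\ell,m)$.

On the quantum side, one writes $J_{\mathcal K}(N)$ as a $q$-hypergeometric sum and replaces each $q$-product by dilogarithms. With $q^N=m^2$ fixed and $N\to\infty$, the summand formally becomes $\exp\bigl(H(\boldsymbol x,m^2)/\log q\bigr)$. One then studies the equations
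\begin{subequations}\label{system}
\begin{align}
\exp\Bigl(x_i\frac{\partial H}{\partial x_i}\Bigr)&=1\quad\text{for all }i,\label{saddle}\\
\exp\Bigl(m^2\frac{\partial H}{\partial(m^2)}\Bigr)&=\ell.\label{ell}
\end{align}
\end{subequations}
The main theorem of Hikami~\cite{Hi} concerns the explicit function $H$ obtained from Masbaum's multiple sum~\cite{Mas} for a twist knot. It says that $H$ is the potential function under~\eqref{saddle}, and that elimination of $\boldsymbol x$ from~\eqref{system} gives the A-polynomial.

The proof in Ref.~\cite{Hi} turns~\eqref{saddle} into a nonlinear second-order recursion, one for each sign of the twist. Each recursion is solved by exhibiting a transfer matrix with polynomial entries in $\ell$ and $m$, and the result is matched with the Hoste--Shanahan formula for the A-polynomial~\cite{HS}. Earlier, Takata~\cite{Ta} had carried out the elimination for a different, double sum, also by comparison with that formula. For the function $H$ read from the crossings of a diagram there is a general geometric theory; see Refs.~\cite{Yo,Sa}. Whether an arbitrary sum gives the A-polynomial is posed as a question in Ref.~\cite{Sa}.

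Our observation is that, in suitable variables and for either sign, Hikami's equations~\eqref{saddle} just say that
\begin{equation}\label{integral}
y_{i-1}+\frac1{y_i}=t
\end{equation}
for all $i$, where $t$ is the trace of a commutator of two meridians. Thus the saddle point equations and the relation of the knot group are governed by the same linear recursion, and it suffices to compare two initial terms. This makes both the transfer matrices and the Hoste--Shanahan formula unnecessary. It also shows that the complete hyperbolic structure is a saddle point for every hyperbolic twist knot; in Ref.~\cite{Hi} this is supported by numerical volumes.

In hindsight, Hikami's transfer matrices are the M\"obius map~\eqref{integral} and its inverse in another coordinate. For $m^2=1$, a solution by ratios of polynomials obeying a three-term recursion is already in~\cite[Proposition~6]{Hi}. The short matrix computation in Proposition~\ref{prop:rep} is due to Riley~\cite{Ri} and Hoste--Shanahan~\cite{HS}, and we include it in full.

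Section~\ref{sec:twist} states the theorem, solves the saddle point equations, and identifies the solutions with representations. It ends with examples.

We use the Chebyshev polynomials $P_k=P_k(t)$, $k\in\mathbb Z$, defined by $P_{-1}=P_0=1$ and
\begin{equation}\label{rec}
P_{k+1}+P_{k-1}=t\,P_k .
\end{equation}
Consecutive $P_k$ have no common zero, since $P_0=1$. We have $P_k(2\cos\theta)=\cos\bigl((k+\frac12)\theta\bigr)/\cos\frac\theta2$. Hence $P_{-k}=P_{k-1}$, and for $k\ge0$ all $k$ zeros of $P_k$ lie in the real interval $(-2,2)$.

\section{Twist Knot}\label{sec:twist}

Let $\mathcal K_p$ be the twist knot with $p\ne0$ full twists, in the convention of Refs.~\cite{Hi,HS}. Thus $\mathcal K_1$ is a trefoil and $\mathcal K_{-1}$ is the figure-eight knot. Its group, meridian and longitude are
\begin{equation}\label{group}
\langle a,b\mid aw^p=w^pb\rangle,\qquad \mu=a,\qquad \lambda=w^p\,\overline w^{\,p},
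\end{equation}
where $w=ab^{-1}a^{-1}b$ and $\overline w=ba^{-1}b^{-1}a$; see~\cite{HS} or~\cite[Section~2]{Mat}.

For $p\neq1$ the knot is hyperbolic, and its potential function is defined as follows~\cite{Th,NZ}. A lift $\rho_0$ of the holonomy of the complete structure lies in a holomorphic family of irreducible representations $\rho_u$, for $u$ near $0$. Their eigenvalues are $m=e^{u/2}$ and $\ell=\pm e^{v(u)/2}$, with $v(0)=0$. The Neumann--Zagier potential $\Phi$ is given by $\Phi(0)=0$ and $\Phi'(u)=2v(u)$.

Put $n=|p|$ and $\varepsilon=p/n$. Hikami's variables are $\boldsymbol x=(x_0,\dots,x_{n-1})$, with $x_n=1$. We set
\[
x=x_0,\qquad y_i=(x_i/x_0)^{\varepsilon},\qquad\text{so that}\quad y_0=1,\quad y_n=x^{-\varepsilon}.
\]
His functions for $p>0$ and $p<0$~\cite[Proposition~2]{Hi} are then the two cases of
\begin{multline}\label{H}
H=\Li(m^2)+\Li(m^{-2})-\Li(x)-\Li(m^2x)-\Li(x/m^2)-\frac{1-\varepsilon}2(\log x)^2\\
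+\varepsilon\left(\sum_{i=1}^{n-1}(\log y_i)^2+\sum_{i=1}^{n}\Li\Bigl(\frac{y_{i-1}}{y_i}\Bigr)-(n-1)\frac{\pi^2}6\right).
\end{multline}
The first two terms add up to $-\frac{\pi^2}6-\frac12\log^2(-m^2)$, and in this form they are regular at $m^2=1$. A \emph{saddle point} is a solution $(\boldsymbol x,m)\in(\mathbb C^*)^{n+1}$ of~\eqref{saddle} at which the other terms are regular, that is, no other dilogarithm has argument $1$. Equations~\eqref{system} do not depend on the branches chosen.

We can now state the result precisely.

\begin{theorem}[{cf.~\cite[Theorem~3]{Hi}}]\label{main}
Let $p\ne0$, and define $\ell$ at each saddle point by~\eqref{ell}.
\begin{enumerate}
\item[(i)] Elimination of $\boldsymbol x$ gives the A-polynomial: the Zariski closure of the set of pairs $(\ell,m)$ attained at saddle points is the curve $A_{\mathcal K_p}(\ell,m)=0$.
\item[(ii)] The restriction of $H$ to the saddle points is the potential function. Each saddle point determines a representation with eigenvalues $(\ell,m)$. Near it, a suitable branch of $H$ satisfies $x_i\,\partial H/\partial x_i=0$ and $\mathrm dH=\log\ell\;\mathrm d\log m^2$ along the set of saddle points. If $p\neq1$, then $\rho_u$ comes from a holomorphic family of saddle points $(\boldsymbol x(u),e^{u/2})$, and on a suitable branch
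\begin{equation}\label{NZ}
H(\boldsymbol x(u),e^u)=H(\boldsymbol x(0),1)+\pi\mathrm i\,u+\tfrac14\Phi(u).
\end{equation}
\end{enumerate}
\end{theorem}

We begin by writing out~\eqref{system}. Put
\begin{equation}\label{t}
t=1+x^2+(1-x)(m^2+m^{-2}),
\end{equation}
so that
\begin{equation}\label{cubic}
(1-x)(1-m^2x)(1-x/m^2)=1+x^2-tx .
\end{equation}
The change from $\boldsymbol x$ to $(x,y_1,\dots,y_{n-1})$ and its inverse are monomial, so we may impose~\eqref{saddle} in the new variables. Since $z\,\frac{\mathrm d}{\mathrm dz}\Li(z)=-\log(1-z)$, the derivatives in $y_i$, $x$ and $m^2$ give respectively
\begin{subequations}
\begin{align}
y_i-y_{i-1}&=\frac1{y_i}-\frac1{y_{i+1}}\qquad(1\le i<n),\label{eqy}\\
y_n-y_{n-1}&=x+\frac1x-t,\label{eqx}\\
\ell&=\frac{1-m^2x}{x-m^2}.\label{eql}
\end{align}
\end{subequations}
Equation~\eqref{eqy} says that $y_{i-1}+1/y_i$ does not depend on $i$. As $x+1/x=y_n+1/y_n$, equation~\eqref{eqx} says that its value is $t$. So the saddle point equations are exactly~\eqref{integral} for $1\le i\le n$.

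Both the saddle points and the representations will be described by the plane curve
\begin{equation}\label{curve}
\mathcal R=\bigl\{(x,m)\in\mathbb C\times\mathbb C^*\ :\ x\ne1,\ \ P_p(t)=x\,P_{p-1}(t)\bigr\}.
\end{equation}
Note that~\eqref{cubic} does not vanish on $\mathcal R$. Indeed, if $t=x+1/x$, then $P_k-xP_{k-1}=(1-x)x^{-k}$ for all $k$, because both sides satisfy~\eqref{rec} and agree for $k=0,1$. In particular, \eqref{eql} defines a regular function $\ell$ on $\mathcal R$.

\begin{prop}\label{prop:saddle}
The formula $y_i=P_{i-1}(t)/P_i(t)$ identifies the saddle points with the points of $\mathcal R$ at which $P_1(t)\cdots P_n(t)\ne0$.
\end{prop}

\begin{proof}
Given $y_0=1$, equation~\eqref{integral} is the recursion~\eqref{rec} for the products $(y_1\cdots y_i)^{-1}$. So it has a solution in $\mathbb C^*$ exactly when $P_1\cdots P_n\neq0$, and the solution is $y_i=P_{i-1}/P_i$. The end condition $y_n=x^{-\varepsilon}$ reads $P_n=xP_{n-1}$ if $p>0$, and $P_{n-1}=xP_n$ if $p<0$. Since $P_{-k}=P_{k-1}$, both say $P_p=xP_{p-1}$.

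A saddle point has $x\ne1$, so it lies over $\mathcal R$. Conversely, a solution over $\mathcal R$ has $x=P_p/P_{p-1}\ne0$, and $H$ is regular there. Indeed, \eqref{cubic} is nonzero, so $x$, $m^2x$ and $x/m^2$ differ from $1$. For the same reason $y_n\ne y_{n-1}$ by~\eqref{eqx}, and then $y_i\ne y_{i-1}$ for all $i$ by~\eqref{eqy}.
\end{proof}

\begin{prop}[cf.~\cite{Ri,HS}]\label{prop:rep}
For $x\ne1$, the assignment
\begin{equation}\label{AB}
a\mapsto \mathbf A=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad
b\mapsto \mathbf B=\begin{pmatrix}m&0\\1-x&m^{-1}\end{pmatrix}
\end{equation}
is a representation if and only if $(x,m)\in\mathcal R$. Its longitude eigenvalue is then~\eqref{eql}. Every irreducible representation $\rho$ with meridian eigenvalue $m$ is conjugate to one of these, with $x=\tr\rho(ab^{-1})-1$.
\end{prop}

\begin{proof}
Write $r=1-x$. The words $w$ and $\overline w$ are sent to
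\[
\mathbf W=\begin{pmatrix}x^2+rm^2&m-x/m\\ r(m-x/m)&1+r/m^2\end{pmatrix},\qquad
\overline{\mathbf W}=\begin{pmatrix}1+rm^2&1/m-mx\\ r(1/m-mx)&x^2+r/m^2\end{pmatrix}.
\]
Both have trace $t$, so their powers satisfy~\eqref{rec} by the Cayley--Hamilton theorem. Consequently
\begin{equation}\label{key}
(1-x)\,(\mathbf A\mathbf W^k-\mathbf W^k\mathbf B)=(P_k-xP_{k-1})\,(\mathbf A-\mathbf B)\qquad(k\in\mathbb Z).
\end{equation}
Indeed, both sides satisfy~\eqref{rec}, the case $k=0$ is trivial, and for $k=1$ both sides equal $(1-x)(m^2+m^{-2}-x)(\mathbf A-\mathbf B)$. Taking $k=p$ proves the first assertion.

The longitude $\mathbf L=\mathbf W^p\,\overline{\mathbf W}{}^{p}$ commutes with $\mathbf A$, so it is upper triangular, say with diagonal $(\ell,\ell^{-1})$. By Cayley--Hamilton, $\mathbf W^p=\alpha\mathbf W+\beta\mathbf 1$ and $\overline{\mathbf W}{}^{p}=\alpha\overline{\mathbf W}+\beta\mathbf 1$ with the same scalars. Here $\alpha\ne0$, since $\mathbf W^p$ conjugates $\mathbf B$ to $\mathbf A\neq\mathbf B$. The lower left entry of $\mathbf L^{-1}\mathbf W^p=\overline{\mathbf W}{}^{-p}$ reads
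\[
\ell\,\alpha r\,(m-x/m)=-\alpha r\,(1/m-mx),
\]
which is~\eqref{eql}.

Finally, let $\rho$ be irreducible. Take an $m$-eigenvector of $\rho(a)$ and an $m^{-1}$-eigenvector of its conjugate $\rho(b)$. By irreducibility they form a basis, in which neither matrix is diagonal. Rescaling one of them gives~\eqref{AB} with $x\ne1$, and $\tr\mathbf A\mathbf B^{-1}=x+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) The functions $t$ and $m$ have finite fibers on $\mathcal R$. For $t$, this holds because $t$ determines $x=P_p/P_{p-1}$, and then $m^2+m^{-2}$ by~\eqref{t}. For $m$, it holds because at fixed $m$ the polynomial $P_p(t)$ has even degree in $x$, while $xP_{p-1}(t)$ has odd degree.

Let $\mathcal C$ be the Zariski closure of the image of $\mathcal R$ under $(\ell,m)$. A plane curve has no isolated points, and $m$ has finite fibers, so every component of $\mathcal C$ is a curve. None is the line $\ell=1$, since by~\eqref{eql} $\ell=1$ forces $m^2=-1$. Reducible representations have $\ell=1$, as $\lambda$ is a product of commutators. Hence Proposition~\ref{prop:rep} shows that $\mathcal C$ is the curve $A_{\mathcal K_p}=0$. Since $t$ has finite fibers, Proposition~\ref{prop:saddle} shows that the saddle points omit only finitely many points of $\mathcal R$. Their image therefore has the same closure $\mathcal C$.

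(ii) The two propositions attach to each saddle point a representation with eigenvalues $(\ell,m)$. By changing branches in~\eqref{H} we can add to $H$, up to a constant, any integer combination of $2\pi\mathrm i\log(x_{i-1}/x_i)$ for $1\le i\le n$ and $2\pi\mathrm i\log m^2$. As $x_n=1$, these combinations include each $2\pi\mathrm i\log x_i$. So at a given saddle point we can arrange that every $x_i\,\partial H/\partial x_i$ vanishes, and that $m^2\,\partial H/\partial(m^2)$ is any prescribed value of $\log\ell$. At nearby saddle points the $x_i\,\partial H/\partial x_i$ lie in $2\pi\mathrm i\mathbb Z$, so they vanish by continuity. The chain rule gives $\mathrm dH=\log\ell\;\mathrm d\log m^2$.

Now let $p\ne1$. By Proposition~\ref{prop:rep}, the family $\rho_u$ gives a holomorphic family of points $(x(u),e^{u/2})$ of $\mathcal R$, with $t=\tr\rho_u(w)$. The holonomy of a complete hyperbolic manifold has no elliptic elements, so $\tr\rho_0(w)\notin(-2,2)$. Hence $P_1(t)\cdots P_n(t)\ne0$ for $u$ near $0$, and Proposition~\ref{prop:saddle} provides $\boldsymbol x(u)$. At $u=0$, equation~\eqref{eql} gives $\ell=-1$, and we choose $\log\ell=\pi\mathrm i$ there. Then
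\[
\frac{\mathrm d}{\mathrm du}H(\boldsymbol x(u),e^u)=\pi\mathrm i+\tfrac12v(u)=\pi\mathrm i+\tfrac14\Phi'(u),
\]
which integrates to~\eqref{NZ}.
\end{proof}

We close by relating~\eqref{curve} to the familiar polynomials; this is not used above. The quotients $R_k=(P_k-xP_{k-1})/(1-x)$ satisfy~\eqref{rec}, with $R_0=1$ and $R_1=m^2+m^{-2}-x$. For $k\ge0$ they are the polynomials $h_k$ that Takata~\cite{Ta} obtained from the double sum. Solving~\eqref{eql} gives $x=(1+\ell m^2)/(\ell+m^2)$. For the trefoil and the figure-eight knot this substitution yields
\begin{align*}
m^2(\ell+m^2)\,R_1&=\ell+m^6,\\
m^2(\ell+m^2)^2\,R_{-1}&=m^4-\ell\,(1-m^2-2m^4-m^6+m^8)+\ell^2m^4 .
\end{align*}
It also yields
\[
m^2(\ell+m^2)^2\,t=(1+m^4)(\ell^2+m^4)-\ell\,(1-2m^2-2m^4-2m^6+m^8).
\]
The right side is the polynomial $X(\ell,m)$ of Ref.~\cite{Hi}, and clearing denominators in~\eqref{rec} for the $R_k$ recovers the Hoste--Shanahan recursion.

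\end{document}
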